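\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\def\E{\mathbb E}
\def\tr{\operatorname{tr}}

\begin{document}
\title{Pomeranchuk cooling made exact}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
At large $N$, the cold SU($N$) Hubbard Mott insulator in two or more dimensions is proved to have the thermodynamics of an ideal Fermi gas with a renormalized mass, which fixes the gain from Pomeranchuk cooling to all orders in $t/U$.
\end{abstract}
\maketitle

Two years before he proposed cooling $^3$He by compression \cite{pom}, Pomeranchuk argued with Landau that a few foreign atoms in superfluid $^4$He form an ideal gas with an effective mass \cite{lp}. The two ideas meet in an optical lattice. When the atoms have $N\gg1$ spin components, each component is a dilute solute in a nearly bosonic solvent made of all the others. Repulsion makes the solute heavy, and at fixed entropy a heavy gas is a cold one. We prove this picture, including in the Mott insulator, where the solvent does not flow.

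Taie and colleagues used spin entropy to cool $^{173}$Yb into an SU(6) Mott state \cite{taie}, and Wu explained the gain through the entropy $\ln N$ that each site can hold \cite{wu}. That count gives no temperature once superexchange matters. High-temperature series \cite{hazzard}, simulations \cite{sim} and equation-of-state measurements \cite{pasq} have since quantified the effect for small $N$. The closest exact results are one-dimensional: Sutherland's SU($N$) chain, and the bosonic large-$N$ limit found by Yang and You \cite{oned}. We know of no earlier determination of the large-$N$ cooling law at finite repulsion in higher dimensions.

Consider the Hubbard model on $\mathbb Z^d$, $d\ge2$, with $\rho>0$ atoms per site and $t,U>0$:
\[
H=-t\sum_{\langle xy\rangle}\sum_{\sigma=1}^N(c^\dagger_{x\sigma}c_{y\sigma}+{\rm h.c.})+\frac U2\sum_x n_x(n_x-1).
\]
Let $f_N(T)$ be its free energy per site in the thermodynamic limit. Let $e_B=e_B(\rho)$ be the ground-state energy per site of spinless bosons with the same Hamiltonian. We need these bosons to be in a single phase, in the following sense.

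\medskip\noindent{\bf Condition (P).} For some $\mu$, consider all sequences of bosonic states on growing cubes or tori along which $\langle H-\mu n\rangle$ per site tends to its least possible limit. Along each of them, the entropy per site tends to zero. Also, the translation-averaged law of the occupation numbers $\eta$ tends to one and the same measure $\nu$, of density $\rho$.
\medskip

The effective mass is determined by $\nu$. For a unit lattice vector $e$, let $\eta^e$ be the configuration after a hop from $0$ to $e$. On $\{\eta_0\ge1\}$ define the measures
\[
\alpha_e=\eta_0\,\nu(d\eta),\qquad \beta_e=(\eta_e+1)\,\nu(d\eta^e),\qquad m_e=\sqrt{\alpha_e\beta_e}.
\]
The total mass $|m_e|$ is the hopping amplitude of a bond. Label the particles, and write $\nabla$ for the change of a quantity under the hop. Define $D$ by
\begin{equation}
\rho D|p|^2=\inf_\chi\mathcal T(p\cdot x+\chi),\qquad
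\mathcal T(u)=\frac t2\sum_e\int\sum_i(\nabla u_i)^2\,dm_e ,\label{D}
\end{equation}
where $\chi_i$ is a bounded measurable function of $\eta$ as seen from particle $i$. The infimum is a quadratic form in $p$, and is isotropic because $\nu$ has cubic symmetry. This is the variational formula for a self-diffusion constant \cite{spohn}, with $\chi$ in the role of backflow \cite{fc}. Finally, the ideal gas with dispersion $Dk^2$ has free energy
\[
F(\tau,D)=\max_\zeta\,[\zeta\rho-\Pi(\zeta)],\qquad
\Pi(\zeta)=\tau\int\ln\big(1+e^{-(Dk^2-\zeta)/\tau}\big)\frac{d^dk}{(2\pi)^d}.
\]

\noindent{\bf Theorem.} {\it (a) Condition (P) holds for $\rho=1$ and all $U/t$ above a constant that depends only on $d$.

(b) Whenever (P) holds, $0<D<t$, and $D\le C_dt^2/U$ if $\rho=1$. For every $\tau>0$ at which the maximizing $\zeta$ is at most zero,
\begin{equation}
\lim_{N\to\infty}N^{2/d}\big[f_N(\tau N^{-2/d})-e_B\big]=F(\tau,D).\label{main}
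\end{equation}
For all other $\tau\ge0$, every limit point lies between $F(\tau,2^{-2/d}D)$ and $F(\tau,D)$.}
\medskip

Derivatives of concave functions converge along with the functions, so (\ref{main}) determines the isentropes. Let $s_d$ be the entropy per particle of the ideal gas at $\zeta=0$, so that $s_2\approx2.37$ and $s_3\approx2.83$. Let $\Theta(s)$ be its temperature at entropy $s$ per particle when $D=1$. The model with $U=0$ obeys (\ref{main}) with $D=t$. Hence, for every $s>s_d$, the temperature at entropy $s$ per atom satisfies
\begin{equation}
N^{2/d}\,T_N(s,U)\to D\,\Theta(s),\qquad \frac{T_N(s,U)}{T_N(s,0)}\to\frac Dt<1 .\label{cool}
\end{equation}
Turning on the repulsion adiabatically therefore cools the gas by a factor that does not depend on $s$. Here $U$ stays fixed, and no reduction to a Heisenberg model is made.

The proof starts by separating the solvent from the solute. Put $L=N^{1/d}$, and send the volume to infinity before $N$. Work on a torus of $V$ sites with $n=\lfloor\rho V\rfloor$ particles and bosonic ground energy $E_B$. Tracing out the spins leaves a permutation-invariant density matrix $\Gamma$ on labelled configurations $X$. Set
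\[
\Phi(X)=\Gamma^{1/2}|X\rangle,\quad \Psi=|\Phi|,\quad \hat\Phi=\Phi/\Psi,\quad \Delta(X,X')=|\hat\Phi(X)-\hat\Phi(X')|,
\]
and let $\E$ denote expectation under $\Psi^2$. As in the Hoffmann-Ostenhof inequality \cite{ho}, the energy splits as
\begin{equation}
E=E_0+\mathcal D,\qquad E_0=\langle\Psi,H\Psi\rangle\ge E_B,\qquad
\mathcal D=\frac t2\sum_{X,\,X'\sim X}\Psi(X)\Psi(X')\Delta(X,X')^2,\label{split}
\end{equation}
where $X'\sim X$ means that the two differ by one hop.

We also use Howe duality \cite{howe}. The Fock space of a region is $\bigoplus_Y\mathcal W_Y\otimes\mathcal V_Y$, where $Y$ is the Young diagram of the orbital symmetry and spin-summed bilinears act only on $\mathcal W_Y$. For fermions the rows obey $Y_1\le N$. For bosons with $K$ colours the same spaces $\mathcal W_Y$ occur, and $Y$ has at most $K$ rows. With $h$ the binary entropy, the fermionic multiplicity satisfies
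\begin{equation}
\ln\dim\mathcal V_Y\le N\sum_jh(Y_j/N).\label{dim}
\end{equation}
By the hook-content formula, equality holds up to $O(K^2\ln N)$ when $Y$ has $K$ rows.

Some facts about the solvent are needed first. Take nonnegative translation-invariant bosonic wave functions with density tending to $\rho$ and energy density tending to $e_B$. Suppose that their laws $\nu_k$ converge locally to some $\nu$; (P) is not needed yet. Their energy density is $e(\nu_k)$, where
\[
e(\nu)=\tfrac U2\,\nu[\eta_0(\eta_0-1)]-t\sum_e|m_e|.
\]
With $\theta=d\alpha_e/d(\alpha_e+\beta_e)$, we have $|m_e|=\int\sqrt{\theta(1-\theta)}\,d(\alpha_e+\beta_e)$. Restriction to a finite window $W$ replaces $\theta$ by its conditional expectation $\theta_W$. By uniform concavity, this raises $|m_e|$ by at least $\|\theta-\theta_W\|_2^2$. Second moments of $\eta$ are bounded, so $\alpha_e$ and $\beta_e$ converge on windows. Hence $\limsup|m_e^k|\le|m_e|$ and $e(\nu)\le e_B$.

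Conversely, condition $\nu$ on the configuration outside a large cube and on the particle number inside. The square root of the conditional law is a wave function, which we call $\Psi_\nu$. Interior hops change neither condition, so the mean energy density of $\Psi_\nu$ tends to $e(\nu)$. Convexity of $e_B$ gives $e(\nu)\ge e_B$. Thus $e(\nu)=e_B$, the masses $|m_e^k|$ converge, and
\begin{equation}
\lim_{W\uparrow\mathbb Z^d}\limsup_k\|\theta^k-\theta^k_W\|_2=0 .\label{local}
\end{equation}

We have $|m_e|\le\rho$, with equality for all $e$ only if $\alpha_e=\beta_e$. In that case $\nu[\eta_0(\eta_0-1)]=\nu[\eta_0\eta_x]$ for all $x\ne0$, and the average of this over $x$ is at least $\rho^2$. That would give $e_B\ge-2dt\rho+U\rho^2/2$. But slightly narrowing the number distribution of a product coherent state, at fixed density, gives a lower energy. So $\sum_e|m_e|<2d\rho$ and $e_B>-2dt\rho$.

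Now assume (P). The choice $\chi=0$ gives $D\le t|m_e|/\rho<t$. For $\rho=1$, every hop starts or ends with $(\eta_0,\eta_e)\neq(1,1)$, so $|m_e|^2\le C\nu[(\eta_0-1)^2]$. Since $e_B\le0$, also $U\nu[(\eta_0-1)^2]\le4dt|m_e|$. Together these give $D\le C_dt^2/U$. Moreover, $\nu$ is ergodic. An invariant event is determined by the configuration outside any cube, so conditioning the family $\Psi_\nu$ on it gives another minimizing sequence, whose law must again be $\nu$.

The main obstacle is that $\Psi$ may be tiny along the paths that exchange two atoms, in which case $\mathcal D$ says little. Our first lemma shows that this is rare, at every $U$ and $\rho$ and without (P). Use $\ell^1$ distances. Let $i(x)$ be the particle nearest to $x$, with a translation-invariant rule for ties, and let $g_x$ be its distance. Put $\Delta_{ij}=\Delta(X,(ij)X)$ and $\Delta_{x,e}=\Delta_{i(x)i(x+e)}$. Particles on the same site are interchangeable in these definitions.

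\medskip\noindent{\bf Lemma 1.} {\it Let $\varepsilon$ be small, $G=\lfloor c\,\varepsilon^{-1/(4d)}\rfloor$, and the torus large. Every translation-invariant $\Gamma$ with $E\le E_B+\varepsilon V$ satisfies
$\E\Delta_{x,e}^{3/2}+\mathbb P(g_x>G)\le C\varepsilon^{3/4}$.}

\smallskip{\it Proof.} Put $b=\varepsilon^{1/4}$, so that $bG^d$ is as small as we like by the choice of $c$. Let
\[
J=\sum_{x,e}\E\big[\Delta_{x,e}^{3/2}\mathbf 1(g_x\le G)+3\cdot\mathbf 1(g_x>G)\big].
\]
It suffices to prove $E+10E_0-bJ\ge11E_B-Cb^4V$ for all permutation-invariant states. Each term of $J$ has the form $p^{1/4}q^{3/4}$, with $p,q\ge0$ linear in $\Gamma$. So the functional is convex and has a translation-invariant minimizer, with which we now work. Its $\Psi$ is strictly positive, since otherwise admixing a weight $\delta$ of the identity would gain order $\sqrt\delta$.

Perturb the minimizer by applying to each particle $i$, at a rate $a_i(X)$, a channel $\mathcal R_i$ that translates it or resets it to a fixed wave function. The Kraus operators are $\sqrt{1-\delta\sum_ia_i}$ and those of $\mathcal R_i$ multiplied on the right by $\sqrt{\delta a_i}$. Write $\mathcal E(u,v)=\frac t2\sum\Psi(X)\Psi(X')\nabla u\nabla v$. Particle $i$ contributes to $dE/d\delta$ at most
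\begin{equation}
\tr\big[(\mathcal R_i^*H-H)\sqrt{a_i}\,\Gamma\sqrt{a_i}\big]+\mathcal E(\sqrt{a_i},\sqrt{a_i}).\label{jump}
\end{equation}
Its contribution to $dE_0/d\delta$ obeys the same bound with $|\Psi\rangle\langle\Psi|$ in place of $\Gamma$. This follows from (\ref{split}) and the identity $\sum\phi^2H\Psi/\Psi=\langle\phi,H\phi\rangle-\mathcal E(\phi/\Psi,\phi/\Psi)$. By concavity, the particle lowers $J$ at a rate of at most $CG^d\E a_i$, because it affects only the terms with $x$ within $G+2$ of its old or new position. The total derivative of the functional must be nonnegative. We make three choices.

First, take $a_i=\eta_{x_i}^k$ and reset to the constant wave function. Then $\mathcal R_i^*H-H\le U(\rho+1-\eta_{x_i})$. Bounding $\Psi\Psi'$ by $(\Psi^2+\Psi'^2)/2$ and summing over $i$ gives $\E\eta_0^{k+2}\le Ck^2\,\E(\eta_0+1)^{k+1}$. Hence
\begin{equation}
\|\eta_0\|_k\le Ck^2 .\label{mom}
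\end{equation}
This includes $b=0$, where the minimizer is the bosonic ground state, so it also holds for $\nu$.

Second, reset to the normalized wave $\phi(y)\propto e^{-|y-x|/\ell}$ at rate $a/n$. Here $a=e^{-\vartheta u}$, $u=\sum_y\phi(y)^2\eta_y$ and $0\le\vartheta\le\ell^2$. The average over $i$ of $\mathcal R_i^*H-H$ is at most $-2dt+C\ell^{-2}+Uu-E_B/n$. Because $e_B>-2dt\rho$, this is at most $Uu-c'$ for large $\ell$, with $c'>0$. Also
\[
\mathcal E(\sqrt a,\sqrt a)\le C\vartheta^2\ell^{-d-2}\E[au]\le C\E[au].
\]
So $\E[au]\ge u_0\E a$ for a constant $u_0>0$. Integration in $\vartheta$ gives $\mathbb P(u\le u_0/2)\le e^{-u_0\ell^2/2}$. Take $\ell=g^{3/4}$. If $g_x\ge g$, then $u$ is at most $Ce^{-g^{1/4}}$ times a weighted average of the $\eta_y$. Using (\ref{mom}) with $k=g^2$, we get
\begin{equation}
\mathbb P(g_x\ge g)\le Ce^{-cg^{3/2}},\qquad g\le G+1.\label{void}
\end{equation}

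Third, let $r_v$ be the factor by which $\Psi$ changes when particle $i$ is shifted by $v$. Shift it by $v$ at rate $a_i=r_v^{-k}$, where $12\le k\le36$, and put $w=1+\eta_{x_i+v}$. The shift commutes with the hopping. Direct differentiation bounds the contribution to $dE_0/d\delta$ by $U\E[wr_v^{-k}]-\mathcal Q$, where
\[
\mathcal Q=-\mathcal E(r_v^{-k-1},r_v)\ge\frac4k\,\mathcal E(r_v^{-k/2},r_v^{-k/2})
\]
by the Cauchy--Schwarz inequality. Together with (\ref{jump}), this gives $\mathcal Q\le C\E[wr_v^{-k}]$.

In $\mathcal Q$ keep only the hops of particle $i$ by $-e$, where $|v-e|=|v|-1$. The values $r,r'$ of $r_v$ before and after such a hop satisfy
\[
r'r^{-k-1}\le4(r'-r)(r^{-k-1}-r'^{-k-1})+2(r^{-k/2}-r'^{-k/2})^2+4(rr')^{-k/2}.
\]
Summing against $\Psi\Psi'$ gives $\E[r_{v-e}r_v^{-k-1}]\le C\E[wr_v^{-k}]$. H\"older's inequality then yields
\[
\E r_v^{-k}\le C\E[w^{k+1}r_{v-e}^{-k}].
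\]
Iterate this $l=|v|$ times, in the manner of Moser, separating $w$ each time with exponents $l+1$ and $1+1/l$. The power $k$ grows from $12$ to less than $36$, and (\ref{mom}) gives
\begin{equation}
\|1/r_v\|_{12}\le(Cl)^{Cl}.\label{ratio}
\end{equation}

Now suppose $g_x=g\le G$. Move $i=i(x)$ onto $j=i(x+e)$ through configurations $X^0,\dots,X^l$, with $l\le2g+2$. The last one is fixed by $(ij)$, so $\Delta_{ij}\le2\sum_q\Delta(X^{q-1},X^q)$. The weight of step $q$ in $\mathcal D$ is $\Psi(X)^2r_vr_{v'}$, where $v,v'$ are consecutive displacements. Each hop is used at most $C(g+1)^C$ times. H\"older's inequality, with (\ref{ratio}) and (\ref{void}), bounds the part of $J$ with $g_x=g$ by
\[
C(g+2)^{Cg}e^{-cg^{3/2}}\,\mathcal D^{3/4}V^{1/4}.
\]
This is summable in $g$, and the part with $g_x>G$ is $O(b^3V)$. So $bJ\le\mathcal D+Cb^4V$, and (\ref{split}) completes the proof. $\square$
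\medskip

The lemma shows that nearby atoms are almost orbitally symmetric. Writing a transposition as a product gives $\Delta_{ij}\le2\sum\Delta_{y,e}$ along any lattice path from $x_i$ to $x_j$. For a cell of side $\ell$ with $k$ particles, the content formula gives $k-Y_1\le k^{-1}\sum_{i\ne j}[1-(ij)]$. Since $\E\eta_0^2\le C$ and $\Delta\le2$, it follows that
\begin{equation}
\E(k-Y_1)\le C\ell^d(\ell\sqrt\varepsilon)^{3/4}.\label{cell}
\end{equation}
Take $\rho\ell^d\approx2N$ and recall that $Y_1\le N$. We obtain, for every $U$ and $\rho$, the ground-state bound
\begin{equation}
f_N(0)-e_B\ge cN^{-2/d}.\label{gs}
\end{equation}

We assume (P) from now on. The upper bound comes from dressing the solvent with a slowly varying colour texture and converting the colours into spins.

\medskip\noindent{\bf Lemma 2.} {\it For all $\tau\ge0$, $\ \limsup L^2[f_N(\tau/L^2)-e_B]\le F(\tau,D)$.}

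\smallskip{\it Proof.} We first show that, for a cube $Q$ of side $\ell$ and fixed $\delta>0$,
\begin{equation}
\nu(|n_Q-\rho\ell^d|>\delta\ell^d)\le C_\delta\ell^{-3}.\label{conc}
\end{equation}
Let $\mathcal A_j$ be this event with the threshold lowered by $j$ particles. In the state $\Psi_\nu$, test $\mathcal A_j$ in a grid of nonadjacent copies of $Q$. Wherever it occurs, replace the contents by the lowest state of $H_Q-\mu n_Q$. Tiling gives $H_Q\ge\ell^de_B(n_Q/\ell^d)$, and by (P) the density $\rho$ is the only minimizer of $e_B(\rho')-\mu\rho'$. So the mean gain per cube is at least $(c_\delta\ell^d-C\ell^{d-1})\nu(\mathcal A_j)$. The hopping lost on a boundary bond is at most $C\nu(\mathcal A_{j+1})^{3/4}$, by (\ref{mom}). No net gain is possible, so $\nu(\mathcal A_j)\le C_\delta\ell^{-1}\nu(\mathcal A_{j+1})^{3/4}$. Five iterations give (\ref{conc}).

Fix a small $\vartheta>0$. Fix also a continuous radial function $0\le\gamma(k)\le1-2\vartheta$ of compact support, with $\int\gamma\,d^dk/(2\pi)^d=\rho$. For large $R$, take smooth even $R$-periodic functions with $a_0^2+a_1^2=1$. Let $a_0$ vanish within distance $1/2$ of $R\mathbb Z$, and let $a_1$ vanish beyond distance $1$. Their products over the coordinates form $2^d$ layers, each a sum of bumps $\phi_b$ with separated supports. Allot $\lfloor(1-\vartheta)N\rfloor$ spin components to the main layer $a_0\otimes\dots\otimes a_0$, and $\lfloor2^{-d}\vartheta N\rfloor$ to each other layer. Define the unit vector
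\[
\psi(z)=\sum_b\sum_{k\in(2\pi/R)\mathbb Z^d}\phi_b(z)\sqrt{w^b_k}\,e^{ik\cdot z}\,|b,k\rangle .
\]
The probability weights $w^b_k$ are proportional to $\gamma(k)$ in the main layer. In the other layers they are uniform on a large ball whose radius does not depend on $R$. All overlaps $\langle\psi(z),\psi(z')\rangle$ are real.

Choose a vector $\chi$ whose components attain $D$ in (\ref{D}) to within $\vartheta$. Put $z_i=z_0+(x_i+\chi_i)/L$, with $z_0$ uniform in a period cell, and form the coloured bosonic state $\Psi_\nu(X)\bigotimes_i\psi(z_i)$. For $c_i\in[-1,1]$ we have $1-\prod c_i\le\sum(1-c_i)$. So the colours cost at most $\frac t2\sum\Psi_\nu\Psi_\nu'\sum_i|\nabla\psi(z_i)|^2$. After averaging over $z_0$, the metric $\langle\partial_a\psi,\partial_{a'}\psi\rangle$ is isotropic, and the walls fill a fraction $O(1/R)$ of space. The cost per site is therefore at most
\[
L^{-2}\Big[(D+\vartheta)\int k^2\gamma\,\frac{d^dk}{(2\pi)^d}+o(1)\Big],\qquad R\to\infty .
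\]

Next measure the Young diagram $Y$ of each colour family $b$, which costs no energy. If $Y_1$ does not exceed the allotment of the layer, replace the colour representation by the maximally mixed fermionic $\mathcal V_Y$. Families in one layer occupy disjoint regions, and different layers use different spin components. So the result is a fermionic state with the same energy, and its entropy is at least the mean of $\sum_b\ln\dim\mathcal V_Y$. If $Y_1$ is too large, discard the family, at a cost of at most $2dt$ per particle.

It remains to locate $Y$, for which we adapt the argument of Keyl and Werner \cite{kw}. Fix $X$, let $\psi_b$ be the $b$ component of $\psi$, and put $S=\sum_i\psi_b(z_i)\psi_b(z_i)^\dagger$. By Schur's lemma, the probability of $Y$ is at most a polynomial in $N$ times the largest probability, over all colour bases, that the colour counts equal $Y$. These counts are sums of independent indicators, and their means are the diagonal entries of $S$. So, except with exponentially small probability, $Y$ is within $\delta N$ of the diagonal of $S$ in some basis.

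By (\ref{conc}), applied to subcubes of side $\delta L$, the matrix $S/N$ is within $O(\delta)$ of $\rho\int\psi_b\psi_b^\dagger\,dz$, except with probability $O(L^{-3})$. The latter matrix is at most $\rho R^d\operatorname{diag}(w^b)$, which lies strictly below the allotted fraction. By (\ref{mom}), the discarded density is thus $O(L^{-9/4})$. This is negligible, since $f_N$ is convex and bounded in $\rho$, hence Lipschitz uniformly in $N$.

In the main layer, the two matrices just compared differ by $O(R^{d-1})$ in trace norm. Concavity of $h$ and the equality case of (\ref{dim}) then give an entropy per site of at least $\int h(\gamma)\,d^dk/(2\pi)^d-o(1)$. Here the limits are $N\to\infty$, $\delta\to0$, $R\to\infty$ and $\vartheta\to0$, in that order. Optimizing over $\gamma$ gives $F(\tau,D)$. $\square$
\medskip

Lemma 2 and (\ref{gs}) together prove that $D>0$. For the matching lower bound we must know that unbounded backflow cannot do better than (\ref{D}).

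\medskip\noindent{\bf Lemma 3.} {\it Let $v(z)$, $z\in\mathbb Z^d$, be defined up to an $\eta$-dependent constant, with $v(z)=v(x_{i(z)})$. Suppose that its increments are translation covariant and $\nu$-integrable, with mean slope $p$. Then, with $v_i=v(x_i)$,}
\[
\widetilde{\mathcal T}(v):=\frac t2\sum_e\int\inf_{c\in\mathbb R}\sum_i(\nabla v_i-c)^2\,dm_e\ge\rho D|p|^2 .
\]

{\it Proof.} Assume that the left side is finite, and let $\xi_i=\nabla v_i-c$ with the optimal $c$. Put $w(z)=v(z)-p\cdot z$, $w_i=w(x_i)$ and $\omega_i=\xi_i-p\cdot\nabla x_i$. By the ergodic theorem and Rellich compactness, $w(z)-w(0)=o(\ell)$ in probability for a random $z$ of size $\ell$.

Let $k(z)\propto e^{-|z|/\ell}$ have sum one, and let $T$ be truncation at height $\delta\ell$. Define
\[
Z_i=\sum_jk(x_i-x_j),\qquad k_{ij}=\frac{k(x_i-x_j)}{\max(\rho,Z_i,Z_j)},\qquad \chi_i=\sum_jk_{ij}T(w_i-w_j).
\]
This $\chi$ is bounded. The symmetric matrix $k_{ij}$ has entries $O(\ell^{-d})$, and its row sums are at most one and tend to one in probability. Under a hop,
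\[
\nabla\chi_i=\sum_jk_{ij}\,\theta_{ij}\,(\omega_i-\omega_j)+O(\delta\ell)\sum_j|\nabla k_{ij}| ,
\]
where $\theta_{ij}\in[0,1]$ equals one unless the truncation acts. By dominated convergence and Schur's test, the first term tends to $\omega_i$ in $L^2(m_e;\ell^2)$.

For the second term, let $i_0$ be the hopping particle. Pairs containing $i_0$ have $|\nabla k_{ij}|\le Ck_{ij}/\ell$. For other pairs this bound gains a factor $k(x_i-x_{i_0})+k(x_j-x_{i_0})$. Since $\int Z_{i_0}dm_e\le C$, the second term has norm $O(\delta)$. Thus $\nabla(p\cdot x+\chi)\to\xi$ as $\ell\to\infty$ and then $\delta\to0$. $\square$
\medskip

We can now show that every cold state carries a colour texture. Take translation- and U($N$)-invariant states with $E\le E_B+\kappa L^{-2}V$ and entropy $\sigma_N$ per site. We pass to subsequences freely. By (\ref{split}) and (P), the laws of $\eta$ tend to $\nu$.

Fix a cube $Q$ of side $RL(1+o(1))$, rounded so that each fixed integer eventually divides the side. It rescales to $\mathbf Q=(0,R)^d$. Let $Y$ be its diagram and put $\lambda_j=Y_j/N$. If $Q$ is cut into $k$ cells, then $Y_1+\dots+Y_k$ is at least the sum of their first rows, by the Littlewood--Richardson rule. So (\ref{cell}) gives $\E\sum_{j>k}\lambda_j\le C_Rk^{-3/(4d)}$, and hence
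\begin{equation}
\E\sum_jj^{1/(2d)}\lambda_j\le C_R .\label{tail}
\end{equation}

Represent each component $Y$ of $\hat\Phi(X)$, under permutations of the particles in $Q$, by highest-weight vectors in $(\ell^2)^{\otimes n_Q}$. In other words, regard these particles as bosons, exactly $Y_j$ of which have colour $j$. Hops inside $Q$ preserve this representation. For a finite Hermitian colour matrix $B$, let $B_i$ act on particle $i$, and define
\[
A(\phi B)=N^{-1}\sum_{y\in Q}{}'\phi(y/L)\,B_{i(y)}
\]
for continuous $\phi$. The prime omits sites with $g_y>G$ or within distance $G$ of the boundary, where now $G^d=O(L^{1/2})$.

These bounded operators commute with each other, with any $B_i$ and with any transposition, up to $O(G^d/N)=o(1/L)$ in norm. A hop changes them by no more than that. Their joint moments therefore converge to those of $\int\phi\tr(BP)$, for a random field $P(z)$ of positive matrices of trace at most one. Write $\mathsf E$ for its expectation.

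Let $g$ be a bounded local function and $\mathcal F$ a polynomial in the $A$'s. Let $i_1,\dots,i_k$ be distinct particles at bounded distance from $y$, selected by $\eta$. With $\langle\cdot\rangle$ the expectation in $\hat\Phi(X)$, we claim that
\begin{equation}
N^{-1}\sum_y\phi(y/L)\,\E\big[g(\eta_{y+\cdot})\langle\mathcal F B^1_{i_1}\cdots B^k_{i_k}\rangle\big]
\to\nu[g]\ \mathsf E\int\phi\,\mathcal F\prod_l\tr(B^lP).\label{rep}
\end{equation}
Indeed, move each $B^l$ to the particle nearest a random site within $\delta L$ of $y$. By Lemma 1 this costs $O(\delta)$ in the mean. The result is a product of $A$'s that varies slowly with $y$, so ergodicity lets us replace $g$ by $\nu[g]$. Letting $\delta\to0$ proves (\ref{rep}).

The same replacement applies to the uniformly integrable weight $\eta_y$. It shows that $N^{-1}\sum_iB_i-\rho A(B)\to0$ in mean square, outside the negligible event $n_Q>2\rho|Q|$. In a highest-weight state, $N^{-1}\sum_iB_i-\sum_jB_{jj}\lambda_j$ also tends to zero. So in the limit
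\begin{equation}
\rho\int_{\mathbf Q}P=\operatorname{diag}(\lambda_j).\label{spec}
\end{equation}
By (\ref{tail}) we have $\sum\lambda_j=\rho R^d$, so $\tr P=1$. Two nearby particles are symmetric with probability tending to one, so (\ref{rep}) gives $\tr P^2=1$. Thus $P(z)$ is a rank-one projection. The next two lemmas show that this texture accounts for the energy and the entropy.

\medskip\noindent{\bf Lemma 4.} {\it For every open box $O\subset\mathbf Q$, $\ \rho D\,\mathsf E\int_O\frac12\sum_a\tr(\partial_aP)^2\le\kappa|O|$.}

\smallskip{\it Proof.} Take finitely many real combinations $M^q$ of fields $\phi(z)\mathcal FB$, with $\phi\in C_c^\infty(O)$. Choose them orthonormal for $|O|^{-1}\mathsf E\int_O\tr MM'$. For particles near a site $y$, set $u^q_i=L\operatorname{Re}\langle M^q(y/L)_i\rangle$. Then $|u^q_i-u^q_j|\le CL\Delta_{ij}+o(1)$, and for nearby particles this is bounded in $L^{3/2}$ by Lemma 1.

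Pair the increments $u^q_{i(y+e)}-u^q_{i(y)}$ with bounded local functions of $\eta_{y+\cdot}$, and average over $y\in LO$. Their weak limits lie in $L^{3/2}(\nu)$. Shifting the argument of $M^q$ by $O(1/L)$ does not change the limits, so they are the increments of a function $v^q$ as in Lemma 3. Summation by parts gives the slope
\[
p^q_a=-|O|^{-1}\,\mathsf E\int_O\tr(P\,\partial_aM^q).
\]
The sites with $g_y>G$ contribute only $O(L\cdot L^{-3/2})$ to this calculation.

For a hop from $y$ to $y+e$, choose bounded local coefficients $c_i^q$ with $\sum_ic_i^q=0$, supported on configurations with boundedly many particles near $y$. Multiply them by a continuous cutoff in $\theta$, compactly supported in $(0,1)$. On its support, $m_e$ is comparable to both $\alpha_e$ and $\beta_e$. By (\ref{local}), the cutoff and the densities of $m_e$ can be approximated by local functions. So the weak limits and (\ref{rep}) apply under $m_e$, at either end of the hop.

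Put $\mathcal B=\sum_{i,q}c_i^qM^q(y/L)_i$. Up to $o(1)$,
\[
2\sum_{i,q}c^q_i\nabla u^q_i=2L\operatorname{Re}\langle\hat\Phi'-\hat\Phi,\mathcal B(\hat\Phi'+\hat\Phi)\rangle
\le2L^2\Delta(X,X')^2+\tfrac12|\mathcal B(\hat\Phi'+\hat\Phi)|^2 .
\]
On average $\Delta(X,X')\to0$, so the last term may be replaced by $2\langle\mathcal B^2\rangle$. By (\ref{rep}) and $\sum_ic^q_i=0$, this tends to twice the sum over $i$ of the variance of $\sum_qc_i^qM^q$ in the pure state $P$. The variance of a matrix $M$ is at most $\frac12\tr M^2$. By orthonormality, the averaged last term is therefore at most $\sum_{i,q}(c^q_i)^2$. Using $\mathcal D\le\kappa L^{-2}V$, we obtain
\[
\frac t2\sum_e\int\sum_{i,q}\big[2c^q_i\nabla v^q_i-(c^q_i)^2\big]dm_e\le2\kappa .
\]
The supremum over coefficients and cutoffs gives $\sum_q\widetilde{\mathcal T}(v^q)\le2\kappa$. Lemma 3 then gives $\rho D\sum_q|p^q|^2\le2\kappa$. The test fields are dense, so Parseval's identity shows that $P\in H^1$, with the stated bound. $\square$

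\medskip\noindent{\bf Lemma 5.} {\it $R^d\limsup\sigma_N\le\mathsf E\sum_jh(\lambda_j)$.}

\smallskip{\it Proof.} By subadditivity, $\sigma_N|Q|$ is at most the entropy of $Q$, up to an error that vanishes with growing volume. That entropy equals $\E\ln\dim\mathcal V_Y+S_{\rm col}$, where $S_{\rm col}$ is the entropy of the coloured bosonic state introduced above. In view of (\ref{dim}) and (\ref{tail}), it suffices to prove $S_{\rm col}=o(N)$.

Cut $Q$ into cells of fixed side $\ell$. Then $S_{\rm col}$ is at most the number of cells times the entropy of the averaged cell state. Let $n_j$ count the particles of colour $j$ in the cell, and put $\mathcal N=\sum_jj^{1/(2d)}n_j$. By (\ref{tail}), $\langle\mathcal N\rangle\le C_R\ell^d$. Since $\tr e^{-\beta\mathcal N}<\infty$ for all $\beta>0$, such states form a compact set on which the entropy is continuous \cite{wehrl}.

By (\ref{cell}), the limit state as $N\to\infty$ is orbitally symmetric. Its entropy is at most the sum of the entropies of its orbital and colour marginals, each a state of bosons. The orbital marginal has mean density $\rho$ and energy at most $e_B\ell^d+C\ell^{d-1}$. By (P), its entropy is $o(\ell^d)$. The colour marginal has entropy at most $\beta C_R\ell^d+C_\beta$ for every $\beta>0$, which is also $o(\ell^d)$. Let $\ell\to\infty$. $\square$
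\medskip

What remains is a one-body problem, in which the Berry connection of $P$ acts as a magnetic field. Extend $P$ by reflection to $\mathbf Q^+=(-1,R+1)^d$. Take a cutoff $\phi$ supported there, equal to one on $\mathbf Q$ and with bounded gradient.

To choose a gauge, take a sequence $w$ of independent standard complex Gaussians, and put $\varsigma=|Pw|$ and $\psi=Pw/\varsigma$. At each $z$, the variable $\varsigma$ has density at most $2\varsigma$, and the conditional mean of $|\nabla\varsigma|^2$ given $\varsigma$ is at most $\frac12\tr(\nabla P)^2$. Choose logarithmic cutoffs $\Xi\uparrow1$ that vanish near zero and satisfy $\int\Xi'(\varsigma)^2\varsigma\,d\varsigma\to0$. Along a subsequence, $\|\nabla\Xi(\varsigma)\|_2\to0$ for almost every $w$.

Let $\mathbf A=-i\langle\psi,\nabla\psi\rangle$ on the support of $\Xi(\varsigma)$, and let it vanish elsewhere. Then $\mathbf A\in L^2$. The colour components $\varphi_a=\phi\,\Xi(\varsigma)\psi_a$ satisfy
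\[
\sum_a|(-i\nabla-\mathbf A)\varphi_a|^2=|\nabla(\phi\,\Xi)|^2+\tfrac12\phi^2\Xi^2\tr(\nabla P)^2 .
\]
The nonzero eigenvalues of $\gamma=\rho\sum_a|\varphi_a\rangle\langle\varphi_a|$ are those of $\rho\int\phi^2\Xi^2P$. By (\ref{spec}), they dominate the $\lambda_j$ in the limit $\Xi\uparrow1$.

Let $E_j$ be the Dirichlet eigenvalues of $(-i\nabla-\mathbf A)^2$ on $\mathbf Q^+$. For any $\mathbf A\in L^2_{\rm loc}$, the magnetic Lieb--Thirring inequalities give
\[
\sum_j(E-E_j)_+^q\le C_q|\mathbf Q^+|\int(E-k^2)_+^q\,\frac{d^dk}{(2\pi)^d},
\]
with $C_2=1$ \cite{lw} and $C_1=2$ \cite{hlw}. The function $\pi(E)=\tau\ln(1+e^{-(DE-\zeta)/\tau})$ is convex, so it is a positive superposition of the functions $(E'-E)_+$. If $\zeta\le0$, then $\pi'''\le0$ on $E\ge0$, so it is also a positive superposition of the functions $(E'-E)_+^2$. Hence $\sum_j\pi(E_j)\le C_\zeta|\mathbf Q^+|\Pi(\zeta)$, where $C_\zeta=1$ for $\zeta\le0$ and $C_\zeta=2$ otherwise.

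Apply the inequality $\tau h(\lambda)\le\pi(E_j)+(DE_j-\zeta)\lambda$ to the smaller of $\lambda_j$ and the $j$th eigenvalue of $\gamma$. Sum over $j$, use the variational principle, and let $\Xi\uparrow1$. With Lemma 4 for the cube and its reflected boundary layer, this gives
\[
\tau\,\mathsf E\sum_jh(\lambda_j)\le R^d\,[C_\zeta\Pi(\zeta)+\kappa-\zeta\rho]+O(R^{d-1}).
\]
By Lemma 5, letting $R\to\infty$,
\begin{equation}
\kappa-\tau\limsup\sigma_N\ge\zeta\rho-C_\zeta\Pi(\zeta)\qquad\text{for all }\tau>0\text{ and }\zeta .\label{lower}
\end{equation}

This applies to the Gibbs states, because their values of $\kappa$ stay bounded. Otherwise Lemma 2 would force $\tau\sigma_N\ge\kappa_N-C$ with $\kappa_N\to\infty$. Mixing a weight $\kappa/\kappa_N$ of these states with the ground state would then violate (\ref{lower}) at temperature $2\tau$, for large fixed $\kappa$. Doubling $\Pi$ is the same as replacing $D$ by $2^{-2/d}D$, and the case $\tau=0$ follows by continuity. So (\ref{lower}) and Lemma 2 prove part (b).

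Part (a) says that the bosonic Mott insulator is a single phase. This is known with a cap on the occupation numbers \cite{ffu}, and we treat the uncapped model by Yarotsky's method \cite{yar}. Set $U=1$ and $\mu=1/2$. Up to a constant, $H-\mu n$ is $K_0=\frac12\sum_x(n_x-1)^2$ plus the hopping. Add $\lambda\sum_xg(\eta_{x+\cdot})$, where $g$ is local and $|g|\le1$, and call the sum $K$.

Fix a time step $\beta_0$. For a set $I$ of hopping and $g$ terms, let $K_I$ be $K_0$ plus those terms. On the sites covered by $I$, define
\[
\mathcal G_I=\sum_{I'\subset I}(-1)^{|I\setminus I'|}e^{-\beta_0K_{I'}} .
\]
Then $e^{-\beta_0K}=\sum_I\mathcal G_I\otimes e^{-\beta_0K_0}$, where the last factor acts on the other sites.

Give each term its own complex coupling, of modulus at most one. A hopping term is bounded by $n_x+n_y$, so $\operatorname{Re}K_{I'}\ge K_0/2-C$ times the number of covered sites. The trace norm of $e^{-\beta_0K_{I'}}$ is at most $\tr e^{-\beta_0\operatorname{Re}K_{I'}}$, by Trotter's formula and H\"older's inequality. Moreover, $\mathcal G_I$ vanishes when any one of its couplings does. The Schwarz lemma therefore bounds $\|\mathcal G_I\|_1$ by a factor $Ce^{C\beta_0}t$ per hopping term and a factor $C_ge^{C_g\beta_0}|\lambda|$ per $g$ term. On each other site, $e^{-\beta_0K_0}$ is $|1\rangle\langle1|$ plus a remainder of trace norm at most $Ce^{-\beta_0/2}$.

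Expand $\tr(e^{-\beta_0K})^M$ in these pieces. The rank-one projections make the trace factorize over connected space-time clusters, and each cluster weight is bounded by the product of its trace norms. Choose $\beta_0$ large, then $t$ small, and finally $|\lambda|$ small depending on $g$. The Koteck\'y--Preiss criterion \cite{kp} then holds. So the free energy per site is a function analytic in $\lambda$, plus $O(e^{-cM})$ from clusters that wind around the time direction.

Differentiability in $\lambda$ forces all minimizing sequences to give $g$ the same mean. The exponentially small thermal correction forces their entropy per site to vanish. Replacing the trace by the expectation in $|1,1,\dots\rangle$ changes the logarithm by only $O(V)$, so the minimum is attained at density one. This proves (P) and completes the proof of the theorem.

The capacity $\ln N$ of a site thus tells only part of the story. At fixed entropy per atom the spins are correlated over regions of about $N$ sites, and the temperature is the Fermi scale $DN^{-2/d}$ of those regions. Three questions remain. We have verified (P) only for the unit-filling insulator at large $U/t$, although part (b) covers any other regime in which it holds, including superfluid ones. We have no rate of convergence, so (\ref{cool}) is not yet a numerical prediction for $N=6$. Finally, below the entropy $s_d$ our free-energy bounds differ by a factor $2^{2/d}$ in the mass. That gap comes only from the possibility that an emergent magnetic field lowers the free energy, which is where chiral spin liquids \cite{hgr} would have to be sought.

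\end{document}
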